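\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bf\Large Positive subharmonics for ODEs with indefinite weight:\\
non-convex nonlinearities, arbitrary weights\\ and exponential multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the superlinear equation
\[
u''+a(t)g(u)=0,
\]
with a periodic weight having negative mean and finitely many intervals of positivity, has positive subharmonics of every large order, with no convexity or monotonicity of $g$. For a class of nonlinearities containing $u^p$, $p>1$, the same holds for every integrable sign-changing weight of negative mean. This removes, in turn, each of the two structural hypotheses in a theorem of Boscaggin and Feltrin. For $g(u)=u^p$ and an open dense set of weights, the number of subharmonics of order $k$ grows exponentially with $k$. We also answer in the negative two questions of those authors, on the Morse index and on the damped equation.
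\end{abstract}

\section{Introduction}\label{s1}

This paper is concerned with \textit{positive subharmonic solutions} of
\begin{equation}\label{main}
u''+a(t)g(u)=0,
\end{equation}
where the $T$-periodic weight $a(t)$ changes sign and $g$ is superlinear at zero and at infinity. The model is
\begin{equation}\label{model}
u''+a(t)u^p=0,\qquad p>1.
\end{equation}

The search for positive periodic solutions goes back to Butler \cite{Bu}. If $a\not\equiv0$ and \eqref{model} has a positive $kT$-periodic solution, then
\begin{equation}\label{nec}
a^+\not\equiv0\qquad\text{and}\qquad\int_0^Ta(t)\,dt<0,
\end{equation}
as one sees by integrating the equation before and after division by $u^p$ (cf.~\cite{BPT,BCN} for the Neumann problem). Feltrin and Zanolin \cite{FZ1} obtained a positive $T$-periodic solution of \eqref{main} under \eqref{nec}, for weights with finitely many intervals of positivity. For the same weights, Boscaggin and Feltrin \cite{BF} found positive subharmonics of every large order, provided that $g\in\mathcal C^2$ and $g''>0$. Convexity forces the $T$-periodic solution to have non-zero Morse index, which gives the twist needed to apply the Poincar\'e--Birkhoff theorem as in \cite{BZ}. The number of subharmonics of order $k$ produced in this way is of order at most $k$. Exponentially many are known when $a=q^+-\mu q^-$ and $\mu$ is large \cite{BBV,FZ2}. To our knowledge these two results, surveyed in \cite{Fe}, are still the best available; related later work concerns other differential operators \cite{BF2} or uniqueness for step weights \cite{Ca}.

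It is thus natural to ask whether convexity is needed, whether the nodal structure of the weight matters, and whether exponential multiplicity requires a large negative part. Here is a simplified form of our answers.

\begin{theorem}\label{intro}
Let $\mathcal A$ be the set of the weights $a\in L^1(\R/T\Z)$ satisfying \eqref{nec}.
\begin{itemize}
\item[$(i)$] Let $a\in\mathcal A$ be continuous with finitely many zeros in a period. Let $g\in\mathcal C^1([0,+\infty[)$ be positive for $s>0$, with $g(0)=g'(0)=0$ and $g(s)/s\to+\infty$ as $s\to+\infty$. Then \eqref{main} has positive subharmonics of every large order.
\item[$(ii)$] For every $a\in\mathcal A$, equation \eqref{model} has positive subharmonics of every large order.
\item[$(iii)$] For $a$ in an open dense subset of $\mathcal A$, the number of positive subharmonics of order $k$ of \eqref{model} grows at least exponentially with $k$.
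\end{itemize}
\end{theorem}

The hypothesis in $(ii)$ is necessary. The full statements, in Section~\ref{s3}, also retain all the multiplicity and nodal information of \cite{BF}.

The method of \cite{BF} cannot give $(i)$: we exhibit an equation, with $g$ an increasing polynomial, whose only positive $T$-periodic solution has Morse index zero. We replace the Morse index by the value of the action. A $T$-periodic solution lying between two functions of lower action turns out to be surrounded by subharmonics, however degenerate it may be. The proof iterates a map which increases neither the action nor the number of sign changes, and applies Borsuk's theorem to the iterates.

Several ideas behind this argument come from elsewhere. The zero number was combined with topological methods by Angenent \cite{An} and Angenent and Fiedler \cite{AF}. Our way of finding a second solution is in the spirit of Gol\'e's ghost circles \cite{Go}. The observation that transitions cost a bounded amount of action, while the gain is proportional to $k$, is familiar from closed geodesics and the Conley conjecture \cite{BK,Hi}; see also \cite{STT} for level estimates giving subharmonics. Part $(iii)$ is a multibump construction, in the tradition of \cite{Se}, and uses localized Nehari constraints as in \cite{BBV}. Genericity of multibump dynamics was proved in \cite{ACM} for positive weights and a hyperbolic equilibrium. In our case the linearization at zero is $u''=0$, and we obtain genericity from a convexity argument inspired by Ma\~n\'e \cite{Ma}.

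\medskip

The paper is organized as follows. Section~\ref{s2} contains the abstract criterion for subharmonics. The main results are stated in Section~\ref{s3} and proved in Section~\ref{s4}. In Section~\ref{s5} we give the example mentioned above, and we show that friction may destroy all positive subharmonics.

\section{Action gap, Borsuk's theorem, subharmonics}\label{s2}

In this section we consider
\begin{equation}\label{eqh}
u''+h(t,u)=0,
\end{equation}
where $h\colon\R\times\R^+\to\R$, with $\R^+=[0,+\infty[$, is measurable and $T$-periodic in $t$. We assume that
\[
h(t,0)=0,\qquad |h(t,x)-h(t,y)|\le\ell(t)|x-y|
\]
for some $\ell\in L^1(\R/T\Z)$. Solutions belong to $W^{2,1}_{\rm loc}$. A $kT$-periodic solution is a \textit{subharmonic of order $k$} if none of $T,\dots,(k-1)T$ is a period. Its \textit{periodicity class} consists of its translates by multiples of $T$. We write $H^1_{kT}=H^1(\R/kT\Z)$ and
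\[
J_k(u)=\int_0^{kT}\Bigl(\frac12u'^2-H(t,u)\Bigr)dt,\qquad H(t,u)=\int_0^uh(t,s)\,ds.
\]

\begin{proposition}\label{gap}
Let $u^*$ be a $T$-periodic solution of \eqref{eqh}, and let $\alpha,\beta\in H^1_T$ satisfy
\[
0\le\alpha<u^*<\beta,\qquad \delta:=J_1(u^*)-\max\{J_1(\alpha),J_1(\beta)\}>0.
\]
Then there is $\omega>0$, depending only on $\alpha,u^*,\beta$ and on the restriction of $h$ to $\R\times[0,\max\beta]$, with the following property. For all integers $j,k$ with $1\le j<\omega k$, equation \eqref{eqh} has two positive $kT$-periodic solutions $u$, in different periodicity classes, such that $J_k(u)<kJ_1(u^*)$ and $u-u^*$ has exactly $2j$ zeros in $[0,kT[$. If $j$ and $k$ are coprime, they are subharmonics of order $k$.
\end{proposition}

For a continuous $kT$-periodic function $v$, let $S(v)$ be the supremum of the numbers $2n$ such that $v$ takes non-zero values of alternating sign at some points $t_1<\dots<t_{2n}<t_1+kT$. We set $S(v)=0$ if $v$ does not change sign. Let
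\[
M=\ell+2,\qquad \mathcal Lw=-w''+M(t)w.
\]
The next lemma is a form of Sturm's variation diminishing property.

\begin{lemma}\label{sturm}
Let $v\not\equiv0$ be continuous and $kT$-periodic, with $S(v)<\infty$. Let $w\in W^{2,1}_{\rm loc}$ be $kT$-periodic with $\sgn\mathcal Lw=\sgn v$ a.e. Then $w\not\equiv0$ and $S(w)\le S(v)$. If $S(w)=S(v)>0$, all the zeros of $w$ are simple.
\end{lemma}

\begin{proof}
Clearly $w\not\equiv0$. Let $w$ alternate in sign at $t_1,\dots,t_{2n}$. On the component of $\{w\ne0\}$ containing $t_i$ we have $\int w\,\mathcal Lw=\int(w'^2+Mw^2)>0$. So $t_i$ can be moved within this component to a point where $vw>0$. Hence $S(w)\le S(v)$.

Suppose that $S(w)=2n>0$ and $w(t_0)=w'(t_0)=0$. Choose the above points in $]t_0,t_0+kT[$ and assume, say, that $w(t_1)>0$. If $v\ge0$ on $]t_0,t_1[$, then
\[
w^+(t)\le\int_{t_0}^t(t-s)M(s)w^+(s)\,ds\qquad\text{on }[t_0,t_1],
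\]
and Gronwall's lemma contradicts $w(t_1)>0$. Thus $v$ takes the sign opposite to $v(t_1)$ somewhere in $]t_0,t_1[$. Likewise it takes the sign opposite to $v(t_{2n})$ somewhere in $]t_{2n},t_0+kT[$. Therefore $S(v)\ge2n+2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
For a Lipschitz function $\xi$ with $|\xi|\le1$ and $|\xi'|\le2/T$, put
\[
\Gamma(\xi)=(\beta-u^*)\xi^+-(u^*-\alpha)\xi^-.
\]
Then $\alpha\le u^*+\Gamma(\xi)\le\beta$, and the action of $u^*+\Gamma(\xi)$ on any interval $[iT,(i+1)T]$ is at most $J_1(u^*)+C$, with $C\ge0$ independent of $\xi$. We set
\[
\omega=\frac{\delta}{4(C+\delta)}
\]
and fix $j,k$ with $1\le j<\omega k$.

\smallskip\noindent\textit{Step 1. Truncation.}
By Gronwall's lemma there is $R>\max\beta$ such that a solution of \eqref{eqh} with $u(t_0)\le\max u^*$ and $u'(t_0)=0$ cannot reach $R$ in $[t_0,t_0+kT]$. Let $\chi$ be the projection of $\R$ onto $[0,R]$, and let
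\[
\tilde h(t,u)=h(t,\chi(u))+\chi(u)-u .
\]
A $kT$-periodic solution of $u''+\tilde h(t,u)=0$ has no negative minimum, since $u''=u$ where $u<0$. If it meets $u^*$, then it stays below $R$, and it is positive by uniqueness for the Cauchy problem. In that case it solves \eqref{eqh}. The action $\tilde J_k$ of the new equation is coercive and bounded below on $X=H^1_{kT}$, because $|\tilde h(t,u)+u|\le(\ell(t)+1)R$.

\smallskip\noindent\textit{Step 2. A descent map.}
We give $X$ the norm $\|v\|^2=\int_0^{kT}(v'^2+Mv^2)$, and use the usual operator of monotone iteration:
\[
N(t,v)=M(t)v+\tilde h(t,u^*+v)-h(t,u^*),\qquad\Phi(v)=\mathcal L^{-1}N(\cdot,v),
\]
with $kT$-periodic boundary conditions. The function $N$ is strictly increasing in $v$ and has the sign of $v$. The map $\Phi$ is continuous from $\mathcal C^0$ to $\mathcal C^1$. It is also compact, since on bounded sets $|\Phi(v)''|$ is dominated by a fixed integrable function. Its fixed points are the functions $v$ for which $u^*+v$ solves the truncated equation. Moreover,
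\[
I(v):=\tilde J_k(u^*+v)-kJ_1(u^*)=\frac12\|v\|^2-\int_0^{kT}\!\!\int_0^{v(t)}N(t,s)\,ds\,dt.
\]
The double integral is convex in $v$ and has gradient $\Phi(v)$. Hence
\begin{equation}\label{descent}
I(\Phi(v))\le I(v)-\tfrac12\|\Phi(v)-v\|^2.
\end{equation}

\smallskip\noindent\textit{Step 3. A sphere of low action.}
Let $E_j$ be the space of real trigonometric polynomials of period $kT$ and degree at most $j$, which has dimension $2j+1$. Let $\Sigma$ be its unit sphere. For $P\in\Sigma$ define
\[
\xi_P(t)=\frac1T\int_t^{t+T}\sgn P(s)\,ds.
\]
The map $P\mapsto\xi_P\in\mathcal C^0$ is odd and continuous. Since $T\xi_P'(t)=\sgn P(t+T)-\sgn P(t)$, the function $\xi_P$ is monotone between consecutive zeros of $P(\cdot+T)$. As $P$ has at most $2j$ zeros in a period, $S(\xi_P)\le2j$. Furthermore, $\xi_P$ is identically $1$ or $-1$ on all but at most $4j$ of the $k$ intervals $[iT,(i+1)T]$, $0\le i<k$. So $\xi_P\not\equiv0$ and
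\begin{equation}\label{low}
I(\Gamma(\xi_P))\le4jC-(k-4j)\delta=:-d<0.
\end{equation}

\smallskip\noindent\textit{Step 4. Borsuk's theorem.}
Let $\Pi$ be the $L^2$-orthogonal projection onto $E_{j-1}$. Recall the Sturm--Hurwitz property: if $v\not\equiv0$ and $\Pi v=0$, then $S(v)\ge2j$. Indeed, otherwise some non-zero $P\in E_{j-1}$ would satisfy $Pv\ge0$, and so $\int Pv>0$.

For $\lambda\in[0,1]$ and $P\in\Sigma$ define
\[
v_0=\lambda\Gamma(\xi_P)+(1-\lambda)\xi_P,\qquad
v_{i+1}=\mathcal L^{-1}\bigl(\lambda N(\cdot,v_i)+(1-\lambda)v_i\bigr).
\]
By Lemma~\ref{sturm}, no $v_i$ is identically zero and $2j\ge S(v_0)\ge S(v_1)\ge\cdots$. For $m\ge1$ let
\[
\Xi_\lambda(P)=\bigl(\Pi v_{2m},\,v_m(0),\,v_m'(0)\bigr)\in E_{j-1}\times\R^2\cong\R^{2j+1}.
\]
If $\Pi v_{2m}=0$, then $S(v_i)=2j$ for all $i\le2m$, so that $v_m$ has only simple zeros. Thus the continuous homotopy $\Xi_\lambda$ never vanishes. Since $\Xi_0$ is odd, Borsuk's theorem shows that $\Xi_1/|\Xi_1|\colon\Sigma\to\mathbb S^{2j}$ has odd degree, and is therefore onto.

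Consequently, for each unit vector $e\in\R^2$ and each $m\geq1$ there is a finite orbit $v^m_0,\dots,v^m_{2m}$ of $\Phi$ such that
\begin{equation}\label{orbit}
I(v_i^m)\le-d,\qquad S(v^m_i)=2j,\qquad\bigl(v_m^m(0),(v_m^m)'(0)\bigr)\in\R^+e.
\end{equation}

\smallskip\noindent\textit{Step 5. Passing to the limit.}
Let $\mathcal F$ be the set of the fixed points $z$ of $\Phi$ with $I(z)\le-d$ and exactly $2j$ zeros in $[0,kT[$. We observe the following.
\begin{itemize}
\item[$(\star)$] If $I(x_m)\le-d$, $S(\Phi(x_m))=2j$ and $\|\Phi(x_m)-x_m\|\to0$, then, along a subsequence, $x_m\to z$ in $X$ and $\Phi(x_m)\to z$ in $\mathcal C^1$, for some $z\in\mathcal F$.
\end{itemize}
Indeed, coercivity and compactness give convergence to a fixed point $z$ with $I(z)\le-d$. Then $z\not\equiv0$, so its zeros are simple by uniqueness for the Cauchy problem. By $\mathcal C^1$-convergence there are exactly $2j$ of them.

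Fix $e$. As $I$ is bounded below, \eqref{descent} provides indices $i_m^-<m\le i_m^+<2m$ at which $\|v^m_{i+1}-v^m_i\|^2=O(1/m)$. By $(\star)$, along a subsequence $v^m_{i_m^\pm}\to z^\pm\in\mathcal F$. In particular $\mathcal F\neq\emptyset$.

If $I$ is not constant on $\mathcal F$, then $u^*+\mathcal F$ contains two periodicity classes. If $I$ is constant on $\mathcal F$, then
\[
\tfrac12\|v^m_m-v^m_{m-1}\|^2\le I(v^m_{i_m^-})-I(v^m_{i_m^+})\to0 .
\]
By $(\star)$ and \eqref{orbit} there is then $z\in\mathcal F$ such that $(z(0),z'(0))$ is a positive multiple of $e$. Since $e$ is arbitrary, there are infinitely many classes. In both cases Step~1 shows that we have the required solutions of \eqref{eqh}.

Finally, let $lT$ be the least multiple of $T$ which is a period of $z\in\mathcal F$. Then $l$ divides $k$, and $z$ has an even number of zeros in $[0,lT[$. So $k/l$ divides both $j$ and $k$.
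\end{proof}

\section{Statement of the main results}\label{s3}

We return to equation \eqref{main}. The function $g$ is locally Lipschitz continuous on $\R^+$ or on an interval $[0,\rho]$. With $G(s)=\int_0^sg$, we always assume
\[
g(0)=0,\qquad g(s)>0\ \text{ for }s>0,\leqno{(g_1)}
\]
\[
\liminf_{s\to0^+}\frac{G(s)}{s^2}=0.\leqno{(g_2)}
\]
Condition $(g_2)$ is weaker than $g'(0)=0$. The weight belongs to the open set $\mathcal A\subset L^1(\R/T\Z)$ defined by \eqref{nec}. In some statements we also require, as in \cite{BF,FZ1}, that
\begin{itemize}
\item[$(a_1)$] \textit{there are finitely many disjoint closed intervals $I_i\subset\R/T\Z$ such that $a\ge0$ and $a\not\equiv0$ on each $I_i$, while $a\le0$ outside their union.}
\end{itemize}
In this case $\lambda_1^i$ denotes the first Dirichlet eigenvalue of $\varphi''+\lambda a(t)\varphi=0$ on $I_i$, and $\lambda^*=\max_i\lambda_1^i$. Our first three theorems share the following conclusion.
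\begin{itemize}
\item[$(P)$] \textit{There are a positive $T$-periodic solution $u^*$ and a number $\omega>0$ such that, for all coprime integers $j,k$ with $1\le j<\omega k$, there exist two positive subharmonics $u_{k,j}^{(1)},u_{k,j}^{(2)}$ of order $k$, in different periodicity classes, for which $u^{(i)}_{k,j}-u^*$ has exactly $2j$ zeros in $[0,kT[$.}
\end{itemize}
Taking $j=1$, one obtains every order $k>1/\omega$.

The first result removes convexity from \cite[Theorem~3.1]{BF} and relaxes both growth conditions.

\begin{theorem}\label{th1}
Let $a\in\mathcal A$ satisfy $(a_1)$. Let $g\colon\R^+\to\R^+$ satisfy $(g_1)$, $(g_2)$ and
\[
\liminf_{s\to+\infty}\frac{g(s)}s>\lambda^*.\leqno{(g_3)}
\]
Then $(P)$ holds for \eqref{main}.
\end{theorem}

The second result drops $(a_1)$, under a condition on $g$ which concerns large values of $s$ only. The weight may now change sign in every interval.

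\begin{theorem}\label{th2}
Let $a\in\mathcal A$. Let $g\colon\R^+\to\R^+$ satisfy $(g_1)$, $(g_2)$ and $g(s)/s\to+\infty$ as $s\to+\infty$. Suppose that, for some $R>0$, $g$ is of class $\mathcal C^1$ on $[R,+\infty[$ and
\[
\theta(s):=\frac{G(s)g'(s)}{g(s)^2}-\frac12\ge0\ \text{ for }s\ge R,\qquad\int_R^{+\infty}\!\sqrt{\theta(s)}\,ds=+\infty.\leqno{(g_4)}
\]
Then $(P)$ holds for \eqref{main}.
\end{theorem}

Condition $(g_4)$ holds if, for large $s$, $g(s)$ equals $s^p$ with $p>1$, or $e^s$, or $s\log s$. In these cases $\theta\to\frac{p-1}{2(p+1)}$, $\theta\to\frac12$ and $\theta\sim\frac1{4\log s}$, respectively.

Next comes a local statement. Theorem~\ref{th1} follows from it on choosing $\rho$ large.

\begin{theorem}\label{th3}
Let $a\in\mathcal A$ satisfy $(a_1)$ and let $\Lambda>\lambda^*$. There is $\kappa\in\,]0,1[$, depending only on $a$ and $\Lambda$, with the following property. If $\rho>0$ and $g\colon[0,\rho]\to\R^+$ satisfies $(g_1)$, $(g_2)$ and $g(s)\ge\Lambda s$ on $[\kappa\rho,\rho]$, then $(P)$ holds for \eqref{main}, with all the solutions smaller than $\rho$.
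\end{theorem}

\begin{remark}
For convex $g$ the quotient $g(s)/s$ is non-decreasing. So Theorem~\ref{th3} contains the general result \cite[Theorem~4.1]{BF}, with $M_1=\kappa$ and $M_2=\Lambda$. It applies to $u''+\lambda a(t)g(u)=0$ for large $\lambda$ under $(g_1)$ and $(g_2)$ alone, which extends \cite[Theorem~3.3]{BF}. We make no separate claim about nonlinearities blowing up at a finite point, since blow-up by itself gives no lower bound for $g(\kappa\rho)$.\hfill$\lhd$
\end{remark}

Finally, for the model equation the number of subharmonics is typically much larger than $(P)$ indicates.

\begin{theorem}\label{th4}
Let $p>1$. There is an open dense subset $\mathcal G$ of $\mathcal A$ such that, for each $a\in\mathcal G$, there exists $\sigma>0$ with the following property. For every large $k$, equation \eqref{model} has at least $e^{\sigma k}$ periodicity classes of positive subharmonics of order $k$. Moreover, every continuous weight in $\mathcal A$ is a uniform limit of continuous weights in $\mathcal G$.
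\end{theorem}

\section{Proof of the main results}\label{s4}

To prove $(P)$ we apply Proposition~\ref{gap}, with $\alpha=0$, to an equation
\begin{equation}\label{eqf}
u''+a(t)f(u)=0
\end{equation}
in which $f$ is a modification of $g$ with linear growth. Section~\ref{s41} gives the bounds needed to return to \eqref{main}. Section~\ref{s42} provides a $T$-periodic solution of positive action, and Section~\ref{s43} puts these facts together. Theorem~\ref{th4} is proved in Sections~\ref{s44} and~\ref{s45}. We write $\|a\|_1=\int_0^T|a|$.

\subsection{The a-priori bounds}\label{s41}

The first bound is a variant of those in \cite{BF,FZ1}.

\begin{lemma}\label{bound1}
Assume $(a_1)$ and let $\Lambda>\lambda^*$. There is $\kappa\in\,]0,1[$, depending only on $a$ and $\Lambda$, such that the following holds. If $f\colon\R^+\to\R^+$ is continuous and $f(s)\ge\Lambda s$ for $s\ge\kappa\rho$, then every positive $kT$-periodic solution of \eqref{eqf}, for any $k$, is smaller than $\rho$.
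\end{lemma}

\begin{proof}
A solution $u$ is convex between the intervals of positivity. So, after a translation by a multiple of $T$, its maximum is attained in some $I_i$. There $u$ is concave, whence $u(t)\ge(\max u)\dist(t,\partial I_i)/|I_i|$. Let $\varphi$ be a positive first eigenfunction on $I_i$. Since $f(s)\ge\Lambda(s-\kappa\rho)$ for all $s\geq0$, two integrations by parts give
\[
\Lambda\int_{I_i}a(u-\kappa\rho)\varphi\le\int_{I_i}af(u)\varphi=\int_{I_i}u'\varphi'\le\lambda_1^i\int_{I_i}au\varphi.
\]
Hence $\max u\le C\kappa\rho$, with $C$ depending only on $a$ and $\Lambda$. Take $\kappa<\min\{1,1/C\}$.
\end{proof}

Without $(a_1)$ we only bound solutions of bounded action. Assume the hypotheses of Theorem~\ref{th2} and set $\Psi=\sqrt{2G}$. On $[R,+\infty[$ we have
\[
g'=\Psi'^2+\Psi\Psi'',\qquad\theta=\frac{\Psi\Psi''}{2\Psi'^2}.
\]
So $\Psi$ is convex there, and $\Psi'\to+\infty$ by superlinearity. Since $a^+\not\equiv0$, there is a positive $\varphi\in H^1_T$ with $\int_0^Ta\varphi^2>0$. Fix $R_0\ge R$ such that
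\begin{equation}\label{R0}
\int_0^T\varphi'^2<\Psi'(R_0)^2\int_0^Ta\varphi^2.
\end{equation}
For $\rho>R_0$ let $g_\rho=g$ on $[0,\rho]$ and $g_\rho(s)=g(\rho)+\Psi'(\rho)^2(s-\rho)$ for $s>\rho$. This amounts to continuing $\Psi$ along its tangent at $\rho$. Denote by $G_\rho$ and $J_k^\rho$ the corresponding primitive and action.

\begin{lemma}\label{bound2}
Given $k\geq1$ and $c\in\R$, for all large $\rho$ every positive $kT$-periodic solution of $u''+a(t)g_\rho(u)=0$ with $J_k^\rho(u)\le c$ is smaller than $\rho$.
\end{lemma}

\begin{proof}
First, $\min u\le R_0$. Otherwise, multiply the equation by $\varphi^2/g_\rho(u)$ and put $y=\varphi u'/g_\rho(u)$. Since $g_\rho'\ge\Psi'(R_0)^2$ beyond $R_0$, we get
\[
\int_0^{kT}a\varphi^2=\int_0^{kT}\bigl(2\varphi'y-g_\rho'(u)y^2\bigr)\le\Psi'(R_0)^{-2}\int_0^{kT}\varphi'^2,
\]
contrary to \eqref{R0}.

Next let $\psi(s)=(G_\rho/g_\rho)(\max\{s,R\})$. The function $\frac12-\psi'$ equals $\frac12$ on $]0,R[$, $\theta$ on $]R,\rho[$ and $0$ on $]\rho,+\infty[$. The function $g_\rho\psi-G_\rho$ vanishes for $s\ge R$ and does not depend on $\rho$. Multiplying the equation by $\psi(u)$ gives $\int\psi'(u)u'^2=\int ag_\rho(u)\psi(u)$. Therefore
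\[
J_k^\rho(u)\ge\int_0^{kT}\Bigl(\frac12-\psi'(u)\Bigr)u'^2-Ck,
\]
with $C$ independent of $\rho$. If $\max u\ge\rho$, then $u$ crosses $[R_0,\rho]$, and the Cauchy--Schwarz inequality yields
\[
c+Ck\ge\frac1{kT}\Bigl(\int_{R_0}^\rho\sqrt{\theta(s)}\,ds\Bigr)^2.
\]
By $(g_4)$, this fails for large $\rho$.
\end{proof}

\subsection{Existence of $T$-periodic solutions: a variational approach}\label{s42}

\begin{proposition}\label{mp}
Let $a\in\mathcal A$. Let $f\colon\R^+\to\R^+$ be globally Lipschitz continuous and satisfy $(g_1)$, $(g_2)$ and $f(s)/s\to\Lambda$ as $s\to+\infty$. Suppose that $\int_0^T\varphi'^2<\Lambda\int_0^Ta\varphi^2$ for some positive $\varphi\in H^1_T$. Then $J_1(s\varphi)<0$ for large $s$. Moreover, for each positive $e\in H^1_T$ with $J_1(e)<0$, equation \eqref{eqf} has a positive $T$-periodic solution $u^*$ with
\[
0<J_1(u^*)\le\max_{0\le s\le1}J_1(se).
\]
\end{proposition}

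\begin{proof}
The first assertion holds because $2J_1(s\varphi)/s^2\to\int_0^T(\varphi'^2-\Lambda a\varphi^2)$. Let $F(s)=\int_0^sf$, and extend the action to a $\mathcal C^1$ functional on $H^1_T$ by
\[
J(u)=\int_0^T\Bigl(\frac12u'^2+\frac12(u^-)^2-aF(u^+)\Bigr).
\]
Its non-zero critical points are positive solutions of \eqref{eqf}, as in Step~1 of Section~\ref{s2}.

\smallskip\noindent\textit{Step 1. The mountain pass geometry.}
Choose $\varepsilon>0$ with $2\varepsilon^2T\|a\|_1^2<|\int_0^Ta|$. By $(g_2)$ there is $s_0\in\,]0,\max e[$ with $\sqrt{F(s_0)}<\varepsilon s_0$. Let $r$ minimize $\sqrt{F(s)}-\varepsilon s$ on $[0,s_0]$. Then $r>0$, and $\sqrt{F(r)}-\sqrt{F(s)}\le\varepsilon(r-s)$ on $[0,r]$. Hence
\[
0\le F(r)-F(s^+)\le2\varepsilon\sqrt{F(r)}\,(r-s)\qquad\text{for all }s\le r.
\]
If $\max u=r$, then $r-u\le\sqrt T\|u'\|_{L^2}$, and so
\begin{align*}
J(u)&\ge\frac12\|u'\|_{L^2}^2+F(r)\Bigl|\int_0^Ta\Bigr|-2\varepsilon\|a\|_1\sqrt{TF(r)}\,\|u'\|_{L^2}\\
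&\ge\Bigl(\Bigl|\int_0^Ta\Bigr|-2\varepsilon^2T\|a\|_1^2\Bigr)F(r)>0.
\end{align*}
Every path from $0$ to $e$ meets the set $\{\max u=r\}$.

\smallskip\noindent\textit{Step 2. The Palais--Smale condition.}
The gradient of $J$ is a compact perturbation of the identity, so we only have to exclude a Palais--Smale sequence with $\|u_n\|_{H^1}\to\infty$. Along a subsequence, $z_n=u_n/\|u_n\|_{H^1}$ converges weakly and uniformly to some $z$. Testing $J'(u_n)/\|u_n\|_{H^1}$ with $z_n-z$ shows that the convergence is strong. Hence $z\not\equiv0$ and $z''+\Lambda az^++z^-=0$, which forces $z>0$. Multiplying by $\varphi^2/z$, we obtain
\[
\Lambda\int_0^Ta\varphi^2=\int_0^T\Bigl(2\varphi\varphi'\frac{z'}z-\varphi^2\frac{z'^2}{z^2}\Bigr)\le\int_0^T\varphi'^2,
\]
a contradiction. The mountain pass theorem now gives $u^*$.
\end{proof}

\subsection{Conclusion of the proof of Theorems~\ref{th1}--\ref{th3}}\label{s43}

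\begin{proof}[Proof of Theorems~\ref{th3} and~\ref{th1}]
Take $\kappa$ from Lemma~\ref{bound1}. Let $f=g$ on $[0,\rho]$ and $f(s)=g(\rho)s/\rho$ for $s>\rho$. Since $g(\rho)/\rho>\lambda_1^1$, Proposition~\ref{mp} applies with $\varphi$ equal to the first eigenfunction of $I_1$, extended by zero, plus a small positive constant. We obtain $u^*$ with $J_1(u^*)>0$. Proposition~\ref{gap}, with $\alpha=0$ and $\beta=s\varphi$ for large $s$, gives $(P)$ for \eqref{eqf}. By Lemma~\ref{bound1} all these solutions are smaller than $\rho$, so they solve \eqref{main}. This proves Theorem~\ref{th3}, and hence Theorem~\ref{th1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
With $\varphi$ as in \eqref{R0}, let $e_s=\Psi^{-1}(s\varphi)$. Then $\min e_s\to+\infty$ as $s\to+\infty$. By \eqref{R0}, the action of \eqref{main} satisfies
\[
J_1(e_s)=\frac{s^2}2\int_0^T\Bigl(\frac{\varphi'^2}{\Psi'(e_s)^2}-a\varphi^2\Bigr)<0\qquad\text{for large }s.
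\]
Fix one such function $e$. For $\rho>\max\{R_0,\max e\}$, Proposition~\ref{mp} with $f=g_\rho$ gives a positive $T$-periodic solution whose action is positive and bounded independently of $\rho$. By Lemma~\ref{bound2}, for large $\rho$ it solves \eqref{main}. Fix such a solution $u^*$, and fix $\beta=e_s>u^*$ with $J_1(\beta)<0$.

Proposition~\ref{gap} applies to $h=ag_\rho$ and $\alpha=0$ for all large $\rho$, with $\omega$ independent of $\rho$. Given $j$ and $k$, the two solutions it provides satisfy $J_k^\rho(u)<kJ_1(u^*)$. By Lemma~\ref{bound2}, they solve \eqref{main} once $\rho$ is large enough.
\end{proof}

\subsection{Ground states for generic weights}\label{s44}

We turn to \eqref{model}. Rescale time so that $T=1$, and put $q=p+1>2$. A \textit{cell} is an interval $Q=[n,n+1]$ with $n\in\Z$. For a function $u$ we write $m_Q=\max_Q|u|$ and $d_Q=\|u'\|_{L^2(Q)}$. On $Q$ we have $0\le m_Q^q-|u|^q\le qm_Q^{q-1}d_Q$, and so
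\[
\int_Qa|u|^q\le m_Q^q\int_0^1a+q\|a\|_1m_Q^{q-1}d_Q .
\]
If $\int_0^1a<0$, Young's inequality gives constants $c_0,C_0>0$, locally uniform in $a$, such that
\begin{equation}\label{cell}
\int_Qa|u|^q+c_0m_Q^q\le C_0\min\bigl\{m_Q^{q-2}d_Q^2,\ d_Q^q\bigr\}.
\end{equation}
Let $Y$ be the space of the functions $u\in H^1_{\rm loc}(\R)$ with $u'\in L^2(\R)$ and $\sum_Qm_Q^q<\infty$. Set
\[
D(u)=\int_\R u'^2,\qquad A_a(u)=\int_\R a|u|^q,\qquad K(a)=\sup_{u\in Y,\ D(u)=1}A_a(u).
\]
On the half-space $\{\int_0^1a<0\}$ the function $K$ is convex and, by \eqref{cell}, locally bounded above. Hence it is continuous. It is positive on $\mathcal A$, as a tent function concentrated at a Lebesgue point where $a>0$ shows.

Put $D_0=K(a)^{-2/(q-2)}$. We call a non-negative $w\in Y$ a \textit{ground state} if $D(w)=A_a(w)=D_0$. Ground states are the suitably normalized non-negative maximizers of $A_a/D^{q/2}$. They are therefore positive solutions of \eqref{model}, and they tend to zero at $\pm\infty$. From $A_a\le K(a)D^{q/2}$ we see that
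\begin{equation}\label{char}
\begin{gathered}
w\in Y\setminus\{0\},\quad w\ge0,\quad D(w)\le\min\{A_a(w),D_0\}\\
\Longrightarrow\quad w\text{ is a ground state.}
\end{gathered}
\end{equation}

\begin{lemma}\label{compact}
Every $a\in\mathcal A$ has a ground state. If $a_n\to a$ in $\mathcal A$ and $w_n$ is a ground state for $a_n$, then, after integer translations, a subsequence of $w_n$ converges uniformly on $\R$ to a ground state for $a$.
\end{lemma}

\begin{proof}
Since $K$ is continuous, it is enough to consider $u_n\ge0$ with $D(u_n)=1$ and $A_{a_n}(u_n)\to K(a)$, and to prove such a convergence to a maximizer. Summing \eqref{cell}, we find that $\sum_Qm_Q(u_n)^q$ is bounded and that $\|u_n\|_\infty$ stays away from zero. In particular $A_a(u_n)\to K(a)$. After translations and along a subsequence, $u_n\to u\in Y\setminus\{0\}$ locally uniformly, and $u_n'\rightharpoonup u'$ in $L^2$.

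Let $x=D(u)\in\,]0,1]$, so that $D(u_n-u)\to1-x$. The Brezis--Lieb lemma \cite{BL}, for the measures $a^\pm dt$, gives $A_a(u_n)=A_a(u)+A_a(u_n-u)+o(1)$. Hence
\[
K(a)\le A_a(u)+K(a)(1-x)^{q/2}\le K(a)\bigl(x^{q/2}+(1-x)^{q/2}\bigr).
\]
Thus $x=1$ and $u$ is a maximizer. Finally, suppose that $\|u_n-u\|_\infty\ge\varepsilon$ along a subsequence. As $D(u_n-u)\to0$, we would have $|u_n-u|\ge\varepsilon/2$ on an unbounded number of cells, contrary to the bound on $\sum_Q m_Q^q$.
\end{proof}

We define $\mathcal G$ as the set of the weights $a\in\mathcal A$ with the following property:
\begin{itemize}
\item[$(a_2)$] \textit{there is $\tau\in\R$ such that, for every ground state $w$, the sequence $(w(\tau+n))_{n\in\Z}$ attains its maximum at exactly one index.}
\end{itemize}

\begin{lemma}\label{generic}
The set $\mathcal G$ is open in $\mathcal A$, and every continuous weight in $\mathcal A$ is a uniform limit of continuous weights in $\mathcal G$. In particular, $\mathcal G$ is dense in $\mathcal A$.
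\end{lemma}

\begin{proof}
For a positive sequence tending to zero at $\pm\infty$, uniqueness of the maximum persists under uniformly small perturbations. So openness follows from Lemma~\ref{compact}.

By Mazur's theorem \cite{Ph}, a continuous convex function on an open convex subset of a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ set. Also, the nowhere differentiable functions are residual in $\mathcal C(\R/\Z)$. It therefore suffices to prove $(a_2)$ when $a\in\mathcal A$ is continuous and nowhere differentiable, and the restriction of $K$ to continuous weights is G\^ateaux differentiable at $a$.

Let $w,z$ be ground states. The function $y=w'/w$ is defined on $\R$ and satisfies $y'=-aw^{p-1}-y^2\le B^2-y^2$ for some $B>0$. Hence $|y|\le B$, since otherwise $y$ would blow up in finite forward or backward time. The same applies to $z$. Thus, for $r\ge q$, the series
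\[
\Delta_r(t)=\sum_{n\in\Z}(w^r-z^r)(t+n),\qquad\Theta_r(t)=\sum_{n\in\Z}(w^{r-2}w'^2-z^{r-2}z'^2)(t+n)
\]
converge locally in $\mathcal C^2$ and $\mathcal C^1$, respectively. The equation gives
\begin{equation}\label{moments}
\Delta_r''=r(r-1)\Theta_r-r\,a\,\Delta_{r+p-1}.
\end{equation}
The linear functionals $b\mapsto D_0^{-q/2}A_b(w)$ and $b\mapsto D_0^{-q/2}A_b(z)$ are subgradients of $K$ at $a$. So they agree on $\mathcal C(\R/\Z)$, which means that $\Delta_q\equiv0$. If $\Delta_r\equiv0$, then \eqref{moments} shows that $a$ is differentiable wherever $\Delta_{r+p-1}\ne0$; hence $\Delta_{r+p-1}\equiv0$. By induction, $\Delta_r\equiv0$ along a sequence $r\to+\infty$. Letting $r\to+\infty$, we see that for each $t$ the sequences $w(t+n)$ and $z(t+n)$ have the same maximum, attained the same number of times.

It remains to find $\tau$ for a single ground state $w$. For $n\ne n'$, the functions $w(\cdot+n)$ and $w(\cdot+n')$ are distinct solutions, so their difference has only isolated zeros. Any $\tau$ outside a countable set will do.
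\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th4}}\label{s45}

Let $a\in\mathcal G$, and shift time so that $\tau=0$. Let $\mathcal W$ be the set of the ground states with $w(0)=\max_{n\in\Z}w(n)$. By Lemma~\ref{compact} and $(a_2)$, it is non-empty and compact in $L^\infty(\R)$. Fix $r,M>0$ and an integer $R\geq1$ such that $C_0r^{q-2}\le1$ and, for all $w\in\mathcal W$,
\begin{equation}\label{W}
w(0)>2r,\qquad\max w<M,\qquad w(t)<r/2\ \text{ for }|t|\ge R.
\end{equation}
Write $V=u'^2-a|u|^q$. By \eqref{cell},
\begin{equation}\label{small}
\int_QV\ge c_0m_Q^q\qquad\text{whenever }m_Q\le r.
\end{equation}

\begin{proposition}\label{glue}
There is an integer $L>R$ with the following property. Let $k\ge1$, and let $Z\subset\Z$ be a non-empty set with $Z+k=Z$ whose points have mutual distances at least $5L$. Then \eqref{model} has a positive $k$-periodic solution such that $u\ge2r$ on $Z$, and $u(t)\le r$ whenever $\dist(t,Z)\ge R$.
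\end{proposition}

\begin{proof}
\textit{Step 1. A constrained minimum.}
Let $\eta$ equal $1$ on $[-L,L]$, vanish outside $[-2L,2L]$, and be affine in between. For $z\in Z$, taken modulo $k$, regard $\eta_z=\eta(\cdot-z)$ as a function on $\R/k\Z$. These functions have disjoint supports. On $H^1_k$ define
\[
J(u)=\int_0^k\Bigl(\frac{u'^2}2-\frac{a|u|^q}q\Bigr),\qquad N_z(u)=J'(u)[\eta_zu],\qquad E=J-\frac1q\sum_zN_z .
\]
With $\gamma=\frac12-\frac1q$ and $\bar\eta=\sum_z\eta_z$, we have
\[
N_z(u)=\int_0^k(\eta_zV+\eta_z'uu'),\qquad E(u)=\int_0^k\Bigl(\gamma u'^2+\frac{(1-\bar\eta)V-\bar\eta'uu'}q\Bigr).
\]
All these functionals are of class $\mathcal C^1$ and weakly lower semicontinuous. Let $\mathcal M$ be the set of the functions $u\in H^1_k$ such that
\begin{itemize}
\item[(C1)] $|u|\le M$, and $|u(t)|\le r$ if $\dist(t,Z)\ge R$;
\item[(C2)] $|u(z)|\ge2r$ and $|u(z)|\ge|u(z+n)|$, for $z\in Z$ and integers $0<|n|\le R$;
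\item[(C3)] $N_z(u)\le0$ for $z\in Z$.
\end{itemize}
Fix $w_0\in\mathcal W$. For large $L$ let $w_L(t)=s_L\eta(2t)w_0(t)$, where $s_L>0$ is chosen so that $D(w_L)=A_a(w_L)$. As $L\to\infty$, we have $s_L\to1$ and $D(w_L)\to D_0$. Hence $\sum_{z\in Z}w_L(\cdot-z)\in\mathcal M$ for large $L$. The set $\mathcal M$ is weakly sequentially closed and $E$ is coercive on it, so there is a minimizer $u$. Passing to $|u|$, we assume $u\ge0$.

\smallskip\noindent\textit{Step 2. An upper bound near each centre.}
Between consecutive points $z<z'$ of $Z$ lies the gap $[z+2L,z'-2L]$, of length at least $L$, on which $\bar\eta=0$. Replace $u$ there by the function with the same boundary values which is affine on the first and last cells and zero on the others. The result belongs to $\mathcal M$. By minimality and \eqref{small}, the sum of $m_Q^q$ over the gap is bounded independently of $L,k,Z$. So each gap has an interior integer point at which $u=O(L^{-1/q})$. We choose these points $k$-periodically. They cut $\R$ into blocks, each containing one point of $Z$.

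Consider a block $I$, translated so that its point of $Z$ is $0$. Replace $u$ on $I$ by $w_L$, modified on the two extreme cells by affine pieces matching the boundary values. Again we stay in $\mathcal M$. Put $B=\int_I\eta'uu'$. Minimality and (C3) give
\begin{gather}
q\gamma\int_Iu'^2+\int_I(1-\eta)V-B\le q\gamma D_0+o(1),\label{up1}\\
\int_I\eta V+B\le0,\label{up2}
\end{gather}
where $o(1)\to0$ as $L\to\infty$, uniformly in $k$, $Z$ and $I$.

\smallskip\noindent\textit{Step 3. The shape of the minimizer.}
Take any sequence of such minimizers and blocks with $L\to\infty$. We have $|B|\le r(2/L)^{1/2}\|u'\|_{L^2(I)}$. For a cell $Q\subset I$ outside $]-R,R[$, and for $\vartheta=\eta$ or $\vartheta=1-\eta$, inequality \eqref{small} yields
\begin{equation}\label{weighted}
\int_Q\vartheta V\ge c_0\bigl(\min_Q\vartheta\bigr)m_Q^q-\|a\|_1\bigl(\osc_Q\eta\bigr)m_Q^q .
\end{equation}
The subtracted terms add up to at most $2\|a\|_1r^q$. So \eqref{up1} bounds $\int_Iu'^2$, whence $B\to0$. Adding \eqref{up1} and \eqref{up2}, we get
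\begin{equation}\label{up3}
q\gamma\int_Iu'^2+\int_IV\le q\gamma D_0+o(1).
\end{equation}
By \eqref{small} and $u\le M$, it follows that $\sum_{Q\subset I}m_Q^q$ is bounded. As $\osc_Q\eta\le1/L$, the subtracted terms in \eqref{weighted} in fact add up to $O(1/L)$. Returning to \eqref{up1} and \eqref{up2}, we obtain, for every fixed integer $n\ge R$,
\[
\int_Iu'^2\le D_0+o(1),\qquad\int_{-n}^nV\le o(1).
\]
Along a subsequence, $u$ converges locally uniformly and weakly in $H^1_{\rm loc}$ to some $w\in Y$. It satisfies $w(0)\ge2r$, $D(w)\le D_0$ and $D(w)\le A_a(w)$. By \eqref{char}, $w$ is a ground state, and by (C1) and (C2) it belongs to $\mathcal W$.

Since $D(w)=D_0$, we deduce that $\int_I(u'-w')^2\to0$, and \eqref{up3} gives $\int_IV\le o(1)$. Therefore, by \eqref{small},
\[
\limsup_{L\to\infty}\ c_0\!\!\sum_{Q\subset I\setminus]-n,n[}\!\!m_Q^q\le-\int_{-n}^n(w'^2-aw^q),
\]
and the right-hand side tends to $0$ as $n\to\infty$. Hence $\sup_I|u-w|\to0$ and $\int_I|a||u^q-w^q|\to0$. By \eqref{W} and $(a_2)$, the inequalities (C1) and (C2) are eventually strict on $I$. Moreover $N_0(u)\to0$, while
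\[
N_0'(u)[\eta_0u]=\int_I\Bigl(((\eta u)')^2+u'(\eta^2u)'-qa\eta^2u^q\Bigr)\to(2-q)D_0\neq0.
\]
The sequence was arbitrary. So we may fix $L$ so large that, for all $k$ and $Z$, the minimizer satisfies (C1) and (C2) strictly, and
\begin{equation}\label{mult}
q\,|N_z(u)|<\bigl|N_z'(u)[\eta_zu]\bigr|\qquad\text{for all }z\in Z.
\end{equation}

\smallskip\noindent\textit{Step 4. The minimizer is a solution.}
The function $u$ is now a local minimizer of $E$ under (C3) alone. For distinct $z,z'$ modulo $k$ we have $N_z'(u)[\eta_{z'}u]=0$. So, by \eqref{mult}, the differentials $N_z'(u)$ are linearly independent. The multiplier rule gives numbers $\mu_z$ with
\[
J'(u)=\sum_z\Bigl(\frac1q-\mu_z\Bigr)N_z'(u),\qquad\mu_zN_z(u)=0.
\]
Testing with $\eta_zu$, we find $N_z(u)=(\frac1q-\mu_z)N_z'(u)[\eta_zu]$. By \eqref{mult}, $\mu_z\ne0$. Thus $N_z(u)=0$, and then $\mu_z=1/q$. We conclude that $J'(u)=0$. Being non-negative and non-trivial, $u$ is a positive solution.
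\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
By Lemma~\ref{generic}, only the counting remains. Let $n=\lfloor k/(5L)\rfloor\ge8$. Consider the sets $U\subset\{0,\dots,n-1\}$ which omit $1,2,3$ and contain $n-1$ as well as all the remaining even numbers. There are at least $2^{n/2-3}$ of them. Proposition~\ref{glue}, with $Z=5LU+k\Z$, gives a different solution $u$ for each $U$.

In a period, one distance between consecutive points of $Z$ equals $20L$, and the others are at most $10L$. So the set $\{u<2r\}$ has, modulo $k$, exactly one component longer than $10L$. Hence the minimal period of $u$ is $k$. A periodicity class has $k$ elements, so there are at least $2^{n/2-3}/k$ classes. Any $\sigma\in\,]0,(\log2)/(10L)[$ will do.
\end{proof}

\section{Final remarks}\label{s5}

We close with two questions from \cite{BF}. In \cite[Remark~4.4]{BF} it is asked whether, without convexity, one can find at least one positive $T$-periodic solution of non-zero Morse index. (The Morse index of $u$ is the number of negative $T$-periodic eigenvalues of $-d^2/dt^2-ag'(u)$.) Superlinearity and monotonicity are not enough for this.

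\begin{proposition}
There are $\lambda,\mu>0$ and $\nu\in\R$ such that the functions
\[
a(t)=\lambda\cos t-\lambda^2\mu,\qquad g(s)=\frac{s^4}4-s^3+\frac{3+\nu}2s^2
\]
satisfy the hypotheses of Theorem~\ref{intro}$(i)$, with $g'(s)>0$ for $s>0$, and \eqref{main} has exactly one positive $2\pi$-periodic solution, whose Morse index is zero.
\end{proposition}

\begin{proof}
We take $(\lambda,\mu,\nu)$ close to $(0,\frac12,0)$. Since
\[
g'(s)=s(s^2-3s+3+\nu)=1+(s-1)^3+\nu s,
\]
the stated hypotheses hold when $\lambda>0$. For positive solutions, \eqref{main} is equivalent to
\begin{equation}\label{sys}
u'=\lambda g(u)y,\qquad y'=-\cos t+\lambda\bigl(\mu-g'(u)y^2\bigr).
\end{equation}
A $2\pi$-periodic solution satisfies $\int_0^{2\pi}y=0$ and $\int_0^{2\pi}g'(u)y^2=2\pi\mu$. As $g'>0$, we get $\|y'+\cos t\|_{L^1}\le4\pi\lambda\mu$, and so $y=-\sin t+O(\lambda)$ uniformly. Then $g'(u(t_0))=2\mu+O(\lambda)$ at some $t_0$, so $u(t_0)$ is close to $1$. Using the first equation, we see that all positive $2\pi$-periodic solutions satisfy $(u,y)\to(1,-\sin t)$ uniformly as $(\lambda,\mu,\nu)\to(0,\frac12,0)$.

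Near $(s,y_0)=(1,0)$, the Poincar\'e map of \eqref{sys} is $\mathrm{Id}+\lambda(F_1,F_2)$, where
\[
F_1=\int_0^{2\pi}g(u)y,\qquad F_2=\int_0^{2\pi}\bigl(\mu-g'(u)y^2\bigr).
\]
These are smooth functions of $(s,y_0,\lambda,\mu,\nu)$, including at $\lambda=0$, where $F_1=2\pi g(s)y_0$. Solve $F_1=0$ for $y_0$ and substitute into $F_2$. This gives a smooth function $B$ with
\[
B(s,0,\mu,\nu)=\pi\bigl(2\mu-1-(s-1)^3-\nu s\bigr).
\]
At $(1,0,\frac12,0)$ the map $(B,B_s,B_{ss})$ vanishes, its Jacobian with respect to $(s,\mu,\nu)$ is invertible, and $B_{sss}\ne0$. Hence, for small $\lambda>0$, there are $(\mu,\nu)$ near $(\frac12,0)$ for which $B$ has a triple zero near $s=1$. By Rolle's theorem it has no other zero in a fixed neighbourhood of $1$. So there is exactly one positive $2\pi$-periodic solution $u$.

Since $B_s=0$, the Jacobian of $(F_1,F_2)$ with respect to $(s,y_0)$ is singular, and $1$ is a Floquet multiplier of $u$. Thus $0$ is a periodic eigenvalue of $-d^2/dt^2-ag'(u)$. Every eigenvalue but the first is at least $1-\|ag'(u)\|_\infty=1-O(\lambda)>0$. Therefore $0$ is the first one.
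\end{proof}

In \cite[Section~5]{BF} it is asked whether the mean value condition still produces positive subharmonics when a friction term is added. A positive $T$-periodic solution persists under $(a_1)$ \cite{FZ1}, and so do the subharmonics found for weights with large negative part \cite{FZ2}. In general the answer is negative, for every non-zero friction coefficient and already for $a(t)=\sin t-\varepsilon$.

\begin{proposition}
Let $p>1$ and $c\ne0$, and let $b\in L^\infty(\R/T\Z)$ have mean zero, with $b\not\equiv0$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the equation
\[
u''+cu'+(b(t)-\varepsilon)u^p=0
\]
has no positive subharmonic of any order $k\ge2$.
\end{proposition}

\begin{proof}
Reversing time if necessary, we assume $c>0$. Let $u$ be a positive $kT$-periodic solution. All constants below are independent of $u$, $k$ and $\varepsilon\le1$. The function $x=u^{1-p}/(p-1)$ satisfies
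\begin{equation}\label{eqx}
x''+cx'=b-\varepsilon+\frac p{p-1}\,\frac{x'^2}x .
\end{equation}
The right-hand side is at least $-C_1$, where $C_1=\|b\|_\infty+1$. Since $x'$ is periodic, $x'\ge-C_1/c$. Let $x_0=x(t_0)$ be the minimum of $x$. Integrating \eqref{eqx} over $[t,t_0]$, for $t_0-1/\varepsilon\le t\le t_0$, we find
\[
c\,(x(t)-x_0)+\frac p{p-1}\int_t^{t_0}\frac{x'^2}x=-x'(t)-\int_t^{t_0}b+\varepsilon(t_0-t)\le C_2.
\]
Both terms on the left are non-negative, and so
\[
\int_{t_0-1/\varepsilon}^{t_0}x'^2\le C_3(1+x_0).
\]

Now fix a smooth $\varphi\ge0$, supported in $]0,T[$, with $\int b\varphi>0$. By \eqref{eqx},
\[
\int_0^Tx'(t+nT)\bigl(c\varphi(t)-\varphi'(t)\bigr)dt\ge\int_0^T(b-\varepsilon)\varphi\qquad\text{for all }n\in\Z.
\]
For small $\varepsilon$, it follows that $\int_{nT}^{(n+1)T}x'^2\ge\delta$ for a fixed $\delta>0$. Therefore $\delta\bigl(\frac1{\varepsilon T}-2\bigr)\le C_3(1+x_0)$, which gives $\max u^{p-1}\le C_4\varepsilon$ for small $\varepsilon$.

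The difference $z=u(\cdot+T)-u$ solves $z''+cz'+r(t)z=0$, where $|r|\le pC_1C_4\varepsilon\le c^2/4$ for small $\varepsilon$. Then $y=e^{ct/2}z$ solves $y''=(c^2/4-r)y$. So either $y\equiv0$ or $y$ has at most one zero. But $z$ is periodic with mean zero, and so has infinitely many zeros. Hence $z\equiv0$, that is, $u$ is $T$-periodic.
\end{proof}

Two problems are left open here. We do not know whether the exponential growth in Theorem~\ref{th4} holds for every $a\in\mathcal A$; by Section~\ref{s45}, it would suffice to prove that $(a_2)$ always holds. Nor do we know whether, for superlinear $g$, conditions $(a_1)$ and $(g_4)$ can be dropped simultaneously.

\begin{thebibliography}{99}\small

\bibitem{ACM} F.~Alessio, P.~Caldiroli, P.~Montecchiari, Genericity of the multibump dynamics for almost periodic Duffing-like systems, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999).

\bibitem{An} S.~B.~Angenent, The periodic orbits of an area preserving twist map, Comm. Math. Phys. 115 (1988).

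\bibitem{AF} S.~B.~Angenent, B.~Fiedler, The dynamics of rotating waves in scalar reaction diffusion equations, Trans. Amer. Math. Soc. 307 (1988).

\bibitem{BPT} C.~Bandle, M.~A.~Pozio, A.~Tesei, Existence and uniqueness of solutions of nonlinear Neumann problems, Math. Z. 199 (1988).

\bibitem{BK} V.~Bangert, W.~Klingenberg, Homology generated by iterated closed geodesics, Topology 22 (1983).

\bibitem{BBV} V.~Barutello, A.~Boscaggin, G.~Verzini, Positive solutions with a complex behavior for superlinear indefinite ODEs on the real line, J. Differential Equations 259 (2015); arXiv:1407.1334.

\bibitem{BCN} H.~Berestycki, I.~Capuzzo-Dolcetta, L.~Nirenberg, Variational methods for indefinite superlinear homogeneous elliptic problems, NoDEA 2 (1995).

\bibitem{BF} A.~Boscaggin, G.~Feltrin, Positive subharmonic solutions to nonlinear ODEs with indefinite weight, Commun. Contemp. Math. 20 (2018); arXiv:1605.02500 (whose numbering we follow).

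\bibitem{BF2} A.~Boscaggin, G.~Feltrin, Positive periodic solutions to an indefinite Minkowski-curvature equation, J. Differential Equations 269 (2020); arXiv:1805.06659.

\bibitem{BZ} A.~Boscaggin, F.~Zanolin, Subharmonic solutions for nonlinear second order equations in presence of lower and upper solutions, Discrete Contin. Dyn. Syst. 33 (2013).

\bibitem{BL} H.~Brezis, E.~Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).

\bibitem{Bu} G.~J.~Butler, Rapid oscillation, nonextendability, and the existence of periodic solutions to second order nonlinear ordinary differential equations, J. Differential Equations 22 (1976).

\bibitem{Ca} A.~Cagnetta, A uniqueness result for two-step indefinite $p$-Laplacian equations, arXiv:2610.06068 (2026).

\bibitem{Fe} G.~Feltrin, Positive subharmonic solutions to superlinear ODEs with indefinite weight, Discrete Contin. Dyn. Syst. Ser. S 11 (2018); arXiv:1701.06145.

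\bibitem{FZ1} G.~Feltrin, F.~Zanolin, Existence of positive solutions in the superlinear case via coincidence degree: the Neumann and the periodic boundary value problems, Adv. Differential Equations 20 (2015).

\bibitem{FZ2} G.~Feltrin, F.~Zanolin, Multiplicity of positive periodic solutions in the superlinear indefinite case via coincidence degree, J. Differential Equations 262 (2017); arXiv:1508.01867.

\bibitem{Go} C.~Gol\'e, Ghost circles for twist maps, J. Differential Equations 97 (1992).

\bibitem{Hi} N.~Hingston, Subharmonic solutions of Hamiltonian equations on tori, Ann. of Math. 170 (2009).

\bibitem{Ma} R.~Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, Nonlinearity 9 (1996).

\bibitem{Ph} R.~R.~Phelps, Convex Functions, Monotone Operators and Differentiability, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

\bibitem{Se} \'E.~S\'er\'e, Existence of infinitely many homoclinic orbits in Hamiltonian systems, Math. Z. 209 (1992).

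\bibitem{STT} E.~Serra, M.~Tarallo, S.~Terracini, Subharmonic solutions to second-order differential equations with periodic nonlinearities, Nonlinear Anal. 41 (2000).

\end{thebibliography}

\bigskip
\noindent{\small\it Preprint, December 2026}

\end{document}
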